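# A counting proof of the arity theorem for dynamic k-clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeume proved that, under edge insertions, the $k$-clique query can be maintained by a quantifier-free update program of arity $k-1$, but not of arity $k-2$, even with unary auxiliary functions. His lower bound plays upper and lower bounds for hypergraph Ramsey numbers against each other. We replace it by one application of the pigeonhole principle, and we derive the upper bound from one identity. The proof is self-contained and uses no Ramsey theory.

## 1. Introduction

We give a new proof of the following theorem. The definitions are in Section 2.

**Theorem (Zeume [10]).** *Let $k\ge 3$, and allow only edge insertions.*

- **(a)** *$k$-Clique can be maintained by a quantifier-free program of arity $k-1$ without auxiliary functions.*
- **(b)** *It cannot be maintained by such a program of arity $k-2$.*
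- **(c)** *It cannot be maintained by a quantifier-free program of arity $k-2$ even with unary auxiliary functions.*

### Previous work

Gelade, Marquardt and Schwentick [3] introduced the substructure method for proving lower bounds against quantifier-free programs. Zeume and Schwentick [11] developed it further.

The only earlier proof of the theorem that I know is Zeume's. For (b), it combines the Substructure Lemma with two results on hypergraph Ramsey numbers: the upper bound of Erdős and Rado [2], transferred to relational structures, and the stepping-up lower bound of Erdős, Hajnal and Rado [1]. It depends on a gap between these two tower-type bounds. For (c), it adds a Substructure Lemma for functions and a Ramsey lemma for neighbourhoods. Later lower bounds for other queries [8, 9] reuse this Ramsey technique.

### What is new

Zeume fixes one carefully chosen graph and finds two tuples in it that the program cannot distinguish. We instead let the graph vary, and find two graphs that the program cannot distinguish.

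Insertions within a set of $n$ vertices can read out any one of $\binom n{k-1}$ independent bits of the input. The part of the state that these insertions can consult has only $O(n^{k-2})$ bits, or $O(n^{k-2}+n\log n)$ bits if there are unary functions. Comparing these numbers gives the lower bound.

Sections 3 and 4 prove the whole theorem without using any external result. Section 5 is not needed for it. There we note that the new proof tolerates built-in relations of any arity and gives polynomial-size counterexamples in (b). We also reprove the companion results of [10] on existential and $\exists^*\forall^*$ queries.

### What is borrowed

The auxiliary relations in Section 3 and the incidence graphs in Section 4.1 are essentially those of [10]. The locality of quantifier-free updates, which we verify directly, is the idea behind the substructure lemmas of [3, 11]. Counting substructures has a precedent in the lower bound for alternating reachability in [3]. Our count follows the textbook one-way communication bound for the index function (see [5]).

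## 2. The model

We use the framework of Patnaik and Immerman [7], with quantifier-free updates and auxiliary functions as in [3, 4, 10]. See [6] for a survey.

The input is a directed graph $(D,E)$ on a finite domain $D$. Two distinct vertices are *adjacent* if there is an edge between them in either direction. The query *$k$-Clique* asks whether there are $k$ pairwise adjacent vertices.

A *quantifier-free program* has finitely many auxiliary relations on $D$, including a nullary relation $Q$. Its *arity* is the largest arity of an auxiliary relation. A *state* consists of the graph and the auxiliary data. Each auxiliary relation $R$ has a quantifier-free update formula $\varphi_R(u,v;\bar x)$ over equality, $E$ and the auxiliary symbols. When an edge $(u,v)$ is inserted, each $R$ is replaced by the set of tuples $\bar x$ that satisfy $\varphi_R(u,v;\bar x)$ in the old state.

A program *with unary auxiliary functions* also has finitely many function symbols of arity at most one, so constants are allowed. Each function $f$ is updated in the same way by a term $t_f(u,v;\bar x)$. Terms are built from variables, function symbols and the construct $\mathrm{ite}(\varphi,s,t)$. The value of this construct is that of $s$ if the quantifier-free formula $\varphi$ holds, and that of $t$ otherwise. All formulas may contain such terms.

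The initial auxiliary data may be an arbitrary function of the initial graph. The program *maintains* a Boolean query if, after every sequence of insertions, $Q$ is true exactly when the current graph satisfies the query. Our lower bounds use only runs that start from an edgeless graph.

## 3. The upper bound

Call a vertex set $X$ *good* if it has a *witness*: a $k$-element set $K\supseteq X$ in which any two distinct vertices, not both in $X$, are adjacent. The empty set is good exactly when there is a $k$-clique. Every set of size $k$ is good, and no larger set is.

Suppose that $(u,v)$ is inserted, and put $Y=X\cup\{u,v\}$.

**Claim.** *$X$ is good after the insertion if and only if*

1. *$X$ was good before it, or*
2. *$Y$ was good before it, and any two distinct vertices of $Y$, not both in $X$, are now adjacent.*

*Proof.* In either case the old witness is now a witness for $X$.

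Conversely, let $K$ be a witness for $X$ after the insertion. If $u$ and $v$ are not both in $K$, then $K$ was already a witness for $X$. Otherwise $Y\subseteq K$. Then $K$ was a witness for $Y$, because the new edge lies inside $Y$. The adjacencies required in case 2 hold because $K$ is now a witness for $X$. ∎

**Proof of (a).** For $0\le j\le k-1$, let $R_j$ store the tuples $(x_1,\dots,x_j)$ for which $\{x_1,\dots,x_j\}$ is good, and let $Q=R_0$. Initialize the relations accordingly. On an edgeless graph they are all empty.

The Claim gives a quantifier-free update formula for $R_j$. The adjacency condition mentions only $x_1,\dots,x_j,u,v$. To express "$Y$ was good", distinguish the finitely many equality patterns of these variables. In each case the statement is an atom of $R_{|Y|}$ if $|Y|<k$, is true if $|Y|=k$, and is false if $|Y|>k$. ∎

## 4. The lower bound

### 4.1 The graphs

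Put $d=k-1\ge2$, and suppose that a program of arity at most $d-1$ maintains $k$-Clique.

Let $A$ be an ordered set of $n$ vertices, let $C$ be the set of $d$-element subsets of $A$, and let $D=A\sqcup C$. For each $B\subseteq C$, start from the edgeless graph on $D$ and insert, in some fixed order, the edges
$$(b,a)\qquad\text{with } a\in b\in B .$$
Call the resulting state $S_B$.

To *test* a set $c=\{a_1<\dots<a_d\}\in C$ means to insert the edges $(a_i,a_j)$ for $i<j$, in lexicographic order. We claim that
$$\text{testing $c$ from $S_B$ ends with $Q$ true}\iff c\in B. \tag{$*$}$$

If $c\in B$, then $a_1,\dots,a_d$ and the vertex $c$ form a $k$-clique after the test. Conversely, a $k$-clique has at most one vertex in $C$, so it has at least $d\ge2$ vertices in $A$. The only edges within $A$ are those of the test, so these vertices are exactly $a_1,\dots,a_d$. The remaining vertex is a set $b\in B$ containing all of them, and so $b=c$. This proves $(*)$.

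### 4.2 Proof of (b)

The *view* of a state is the restriction of $E$ and all auxiliary relations to $A$. It includes the bit $Q$. A quantifier-free formula without function symbols, evaluated at elements of $A$, reads only the view. So when a given edge is inserted within $A$, the old view determines the new view.

Let $r$ be the number of auxiliary relations. No state $S_B$ has an edge within $A$, so these states have at most $2^{rn^{d-1}}$ different views. There are $2^{\binom nd}$ sets $B$, and $\binom nd>rn^{d-1}$ for large $n$. Hence there are $B\ne B'$ such that $S_B$ and $S_{B'}$ have the same view.

Test a set $c$ that belongs to exactly one of $B$ and $B'$. The two runs end with the same view, and hence with the same value of $Q$. This contradicts $(*)$. ∎

### 4.3 Proof of (c)

With unary functions a test can look outside $A$. We show that all tests together reach only $O(n)$ elements, and count again. Constants in $O(\cdot)$ depend only on $k$ and the program.

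**Step 1: write the test as one formula.** Given a quantifier-free formula and variables $u,v$, make the following replacements, from the inside out:
$$R(\bar s)\mapsto\varphi_R(u,v;\bar s),\qquad f(\bar s)\mapsto t_f(u,v;\bar s),\qquad E(s,t)\mapsto E(s,t)\vee(s=u\wedge t=v).$$
The result is quantifier-free. By the definition of an update, it holds before the insertion of $(u,v)$ exactly when the given formula holds after it.

Start from the formula $Q$ and do this for the $\binom d2$ insertions $(x_i,x_j)$ of a test, last insertion first. We obtain a quantifier-free formula $\psi(x_1,\dots,x_d)$ that does not depend on $n$ or $B$. By $(*)$, for all $a_1<\dots<a_d$ in $A$,
$$S_B\models\psi(a_1,\dots,a_d)\iff\{a_1,\dots,a_d\}\in B. \tag{$**$}$$

**Step 2: find the elements that $\psi$ can reach.** Let $m$ be the number of occurrences of function symbols in $\psi$. Let $N\subseteq D$ be the set of elements obtained in $S_B$ from $A$ and the constants by at most $m$ function applications. Since the functions are unary, $|N|=O(n)$.

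When $x_1,\dots,x_d$ take values in $A$, every term occurring in $\psi$ takes its value in $N$. Indeed, replacing each $\mathrm{ite}$ by the branch it selects leaves a chain of at most $m$ functions applied to a variable or a constant.

**Step 3: count.** Record the following data about $S_B$.

- The set $N$, the constants, and the values of the functions on $N$. These are $O(n)$ elements of $D$. As $|D|\le n+n^d$, they take $O(n\log n)$ bits.
- The auxiliary relations restricted to $N$. They take $O(n^{d-1})$ bits.
- The set $B\cap N$. It takes $O(n)$ bits. It determines the edges within $N$, since $(b,a)$ is an edge exactly when $a\in b\in B$.

By Step 2, this record suffices to evaluate $\psi$, from the inside out, at every tuple over $A$. By $(**)$, it therefore determines $B$. So the $2^{\binom nd}$ sets $B$ have distinct records, and
$$\binom nd=O\big(n^{d-1}+n\log n\big).$$
This is false because $d\ge2$. The proof of the theorem is complete. ∎

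## 5. Complements

### Built-in relations

Parts (b) and (c) remain true if the program may also read finitely many relations of *any* arity that are initialized arbitrarily and never updated. All the states $S_B$ come from the same initial state. These relations are therefore the same for every $B$ and add nothing to either count.

### Small counterexamples

Since $\binom nd\ge (n/d)^d$, the choice $n=rd^d+1$ suffices in Section 4.2. So for fixed $k$, a program with $r$ relations of arity at most $k-2$ and no functions already fails on a graph with $O(r^{k-1})$ vertices.

### One quantifier alternation

The next statement implies Theorems 5.8 and 6.2 of [10].

**Proposition 1.** *No quantifier-free program of any arity, even with unary auxiliary functions, maintains $\exists x\,\forall y\,(E(y,y)\to E(x,y))$ under insertions.*

*Proof.* Suppose that a program does, and choose $d\ge2$ larger than its arity. Use the same states $S_B$, but test $c$ by inserting the loops $(a,a)$ for $a\in c$, in increasing order.

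After the test, the query says that some vertex has an edge to every element of $c$. A vertex of $A$ has at most one outgoing edge. So the query holds exactly when some $b\in B$ contains $c$, that is, when $c\in B$. Thus $(*)$ holds, and Section 4.3 applies with these $d$ insertions in Step 1. ∎

### Semi-positive existential queries

An existential formula is *semi-positive* if negation occurs only in inequalities $x\neq y$. The following generalization of (a) is Theorem 4.1 of [10]. Here the input is any relational structure, tuples are inserted into its relations, and $Q$ has the arity of the query.

**Proposition 2.** *An $\ell$-ary query defined by a semi-positive existential formula with $q\ge1$ quantifiers can be maintained under insertions by a quantifier-free program of arity $\ell+q-1$ without auxiliary functions.*

*Proof.* Call $\chi(\bar y)=\exists\bar z\,\theta(\bar y,\bar z)$ *basic* if $\theta$ is a conjunction of atoms and inequalities and $|\bar y|+|\bar z|\le\ell+q$. Up to renaming and equivalence there are finitely many basic formulas, and the query is a disjunction of some of them. Store the query relation, and the relation defined by each basic formula with $\bar z$ nonempty. All arities are at most $\ell+q-1$.

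Let a tuple $\bar u$ be inserted, and let a prime denote truth after the insertion. It suffices to show that, for each basic $\chi$, the statement $\chi'$ has a quantifier-free definition in the old state. We use induction on $|\bar z|$.

If $\bar z$ is empty, replace each atom $T(\bar s)$ of the modified relation by $T(\bar s)\vee\bar s=\bar u$.

Otherwise write $\theta=\theta_0\wedge\theta_1$, where $\theta_1$ consists of the conjuncts that mention a variable of $\bar z$. Let $\chi_i(\bar y,z_i)$ be $\chi$ with the quantifier $\exists z_i$ removed. Then
$$\chi'(\bar y)\iff\big(\theta_0'(\bar y)\wedge\exists\bar z\,\theta_1(\bar y,\bar z)\big)\ \vee\ \bigvee_{i,j}\chi_i'(\bar y,u_j).$$
The right side implies the left because insertions preserve $\theta_1$. For the converse, take a witness $\bar z$ after the insertion. If some $z_i$ equals some $u_j$, then $\chi_i'(\bar y,u_j)$ holds. If not, no atom of $\theta_1$ refers to the inserted tuple, so $\theta_1$ held already.

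On the right side, $\exists\bar z\,\theta_1$ is a stored relation, and the induction hypothesis covers $\theta_0'$ and each $\chi_i'$. ∎
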